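# Precision and Range of a Single-Mode Displacement Sensor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how precisely, and over how large a region of phase space, one oscillator can measure both parameters of a displacement in a single shot. For every convex shape of the region there is a critical area. Below it, the optimal worst-case mean squared deviation with $\bar n$ photons is $1/(2\bar n+1+\lambda+o(1))$, where $\lambda$ is the lowest Dirichlet eigenvalue of the region. This improves the $O(1/\sqrt{\bar n})$ bound proved for grid states in [1], and entanglement gives no advantage at this order. Above the critical area the error is bounded away from zero for all states, measurements and photon numbers. The critical area is at most $2\pi$, with equality for squares, so no state covers a larger area than a grid state. For displacements $\beta$ of unknown phase we show, using a recently constructed sharp Cohn–Elkies function, that the threshold is $|\beta|^2=\pi/(2\sqrt3)$ and is reached by the hexagonal grid. Entanglement with a $d$-level ancilla multiplies both thresholds by exactly $d$.

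## I. INTRODUCTION

The uncertainty principle forbids a state with sharp position and sharp momentum. It does allow a state that records sharply how much both have changed, provided that the change is known to be small. In this paper we ask how small the change has to be, and how sharp the record can be.

We consider an oscillator with $[\hat q,\hat p]=i$ on which a weak force enacts the displacement $D(\xi)=\exp(-iu\hat p+iv\hat q)$. Here $\xi=(u,v)$, and the complex amplitude is $\beta=(u+iv)/\sqrt2$. The displacement acts once, after which a measurement returns an estimate $\tilde\xi$. The figure of merit is the mean squared deviation of both parameters together, ${\rm MSD}(\xi)=\mathbb E_\xi|\tilde\xi-\xi|^2$.

Let us first recall what different probes achieve. With unbiased estimators, single-mode Gaussian states have ${\rm MSD}\ge2$ [2]. A two-mode squeezed state has ${\rm MSD}\approx1/(2\bar n)$ for displacements of any size, but it needs a second, entangled mode [2,3].

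Duivenvoorden, Terhal and Weigand [1] showed that one mode suffices if it is prepared in a grid state of Gottesman, Kitaev and Preskill [4]. For $\xi$ inside a square cell of area $2\pi$, away from its boundary, they proved ${\rm MSD}=O(1/\sqrt{\bar n})$. They argued from the width of the peaks that $1/\bar n$ should be possible, and left open whether the quantum Cramér–Rao bound $1/(2\bar n+1)$ can be reached.

Grid state sensing has since been demonstrated [5]. The Cramér–Rao bound is now known to be asymptotically attainable in the local sense, where the measurement is tuned to the true displacement [6,7]. Simulations of stabilized grid states come close to it [8]. Local attainability holds even for photon number states [6], however, so it does not tell us the single-shot error over a fixed region.

Much less is known about the range. The finite cell is regarded as the drawback of the grid state [9]. It can be overcome if the same displacement is applied to many copies [10], and it is known that entangling the oscillator with a qudit enlarges the cell (see the discussion in [10]). The closest energy-independent bound on all single-mode probes that we know of is due to Hanamura *et al.* [11]. It states that the error is at least $1$ for a Gaussian prior of unit variance per quadrature. These works leave open whether some other state resolves a larger cell than the grid state.

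The goal of this paper is to settle both questions. We find the optimal single-shot error to second order in $1/\bar n$, and we prove that no state improves on the range of grid states for squares or for discs.

In Section I A we describe the idea behind the range bound. In Section II we define the problem and state the main result. In Section III we give a grid state sensor with optimal precision. In Section IV we bound the area that any sensor can cover, and in Section V we treat displacements of unknown phase. The longer derivations are in the Appendices.

### A. Idea Behind the Range Bound

Suppose that we blur a probe by a tiny random displacement. This is equivalent to measuring its location $X$ in phase space very coarsely and discarding the outcome. For an unentangled probe, the blurred state is then bounded above, as an operator, by a mixture of broad thermal states centered at the possible $X$.

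A broad thermal state hardly changes under a displacement of order one. A single operator therefore dominates all the signals that we wish to tell apart, and its trace limits the total area that can be resolved. This trace is $2\pi$ in the limit of small blur, whatever the energy of the probe.

The same area appears in classical signal theory, in the clear-area theorem for radar ambiguity functions [12] and in the identification of time-varying channels [13]. Those results constrain the volume of ambiguity sidelobes, or the stable recovery of a whole space of operators. Our bounds concern the error of an arbitrary quantum measurement of one displacement.

## II. TWO-PARAMETER ESTIMATION ON A BOUNDED REGION

A *$d$-sensor* consists of a pure state $\Psi$ of the oscillator and an ancilla, with Schmidt rank at most $d$, and a POVM $M$ on both whose outcome is $\tilde\xi$. We also allow a random choice of the pair $(\Psi,M)$, in which case the photon number is averaged over that choice. The case $d=1$ is the single-mode sensor. It includes mixed probes, preparations with a recorded random outcome as in [1], and any auxiliary system used during readout.

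We assume that $\xi$ lies in a bounded, open, convex set $\Omega$ of area $|\Omega|$. A known displacement can be undone, so we let $\Omega$ contain the origin. Projecting $\tilde\xi$ onto the closure $\overline\Omega$ never increases the error. The optimal worst-case error is

$$
\mathcal M_d(\Omega,\bar n)=\inf\ \sup_{\xi\in\Omega}{\rm MSD}(\xi), \tag{1}
$$

where the infimum runs over $d$-sensors whose probe has $\langle a^\dagger a\rangle\le\bar n$.

The Cramér–Rao bound does not apply to Eq. (1), since the estimator may be biased. Its replacement is the van Trees inequality [14], which we derive for this problem in Appendix A. For every $d$, including $d=\infty$,

$$
\mathcal M_d(\Omega,\bar n)\ge\frac1{2\bar n+1+\lambda(\Omega)}, \tag{2}
$$

where $\lambda(\Omega)$ is the lowest eigenvalue of $-\nabla^2$ on $\Omega$ with Dirichlet boundary conditions.

We say that $\Omega$ has an *error floor* if $\int_\Omega{\rm MSD}(\xi)\,d\xi$ is bounded below by a positive constant for all $d$-sensors, with no restriction on energy.

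**Main result.** *Fix a finite $d$, and let $\Omega$ run over the dilates of a given convex shape. There is a critical area $A_c$ with the following properties.*

*(i) If $|\Omega|<A_c$, then as $\bar n\to\infty$*

$$
\mathcal M_d(\Omega,\bar n)=\frac1{2\bar n+1+\lambda(\Omega)+o(1)}. \tag{3}
$$

*(ii) If $|\Omega|>A_c$, then $\Omega$ has an error floor.*

*(iii) If $\varrho$ is the highest density of a lattice packing of the shape, then*

$$
2\pi d\,\varrho\le A_c\le2\pi d. \tag{4}
$$

*In particular $A_c=2\pi d$ for parallelograms and centrally symmetric hexagons. For discs and ellipses, $A_c=\pi^2d/\sqrt3$.*

We define $A_c$ as the supremum of the areas of the dilates that have no error floor, which gives (ii). Section III proves the lower bound in (iii), and Sections IV and V prove the upper bounds. Statement (i) is proved in Appendix C 2.

## III. GRID STATE SENSOR WITH OPTIMAL PRECISION

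Let $\Lambda$ be a lattice with cell area $2\pi d$. We say that $\Omega$ has *margin* $\kappa>0$ if the translates by $\Lambda$ of the open $\kappa$-neighborhood of $\Omega$ are disjoint. We use a grid state whose peaks are Gaussians truncated at radius $\kappa$, and we measure the position of the grid modulo $\Lambda$.

In Appendix B we prove the following. If $\bar n\ge1$ and $\kappa^2\bar n\ge\ln(16\bar n)$, there is a fixed pure state, with Schmidt rank at most $d$ and $\langle a^\dagger a\rangle\le\bar n$, such that for all $\xi\in\Omega$

$$
\mathbb E_\xi\,\tilde\xi=\xi,\qquad \mathbb P_\xi\big(|\tilde\xi-\xi|<\kappa\big)=1,\qquad {\rm MSD}(\xi)\le\frac1{2\bar n}. \tag{5}
$$

One exactly unbiased measurement thus comes within a factor $1+1/(2\bar n)$ of the Cramér–Rao bound on the whole region. Slightly narrower peaks and a small inward bias give Eq. (3), see Appendix B 3.

If $|\Omega|<2\pi d\varrho$, then a strictly larger dilate of $\Omega$ packs with a lattice of cell area $2\pi d$. Hence $\Omega$ has a positive margin, and by Eq. (5) it has no floor. This proves $A_c\ge2\pi d\varrho$.

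In the setting of [1] we have $d=1$ and $\Lambda=\sqrt{2\pi}\,\mathbb Z^2$. Our measurement is then the joint measurement of $S_p=e^{i\sqrt{2\pi}\hat p}$ and $S_q=e^{i\sqrt{2\pi}\hat q}$. The region is a square of side $(1-2\alpha)\sqrt{2\pi}$ with $0<\alpha<\frac12$, which has margin $\alpha\sqrt{2\pi}$. So Eq. (5) holds once $2\pi\alpha^2\bar n\ge\ln(16\bar n)$ and $\bar n\ge 1$, and

$$
\mathcal M_1=\Big[2\bar n+1+\frac{\pi}{(1-2\alpha)^2}+o(1)\Big]^{-1}. \tag{6}
$$

A sharper analysis of the textbook phase estimation protocol of [1] could not give this scaling. With $k$ rounds it has $\bar n\sim4^k$ and $2^k$ outcomes $\tilde v$, with probabilities $\sin^2(2^kx)/(4^k\sin^2x)$, where $x=\sqrt{\pi/2}\,(\tilde v-v)$. If $v$ lies midway between two outcomes, every numerator equals $1$. Then $\sin^2x\le x^2$ gives $\mathbb E(\tilde v-v)^2\ge2^{1-k}/\pi$, which is of order $1/\sqrt{\bar n}$.

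## IV. UPPER BOUND ON THE RANGE OF ANY SENSOR

In this section $\Omega$ can be any measurable subset of a disc of radius $R$. We show that every $d$-sensor obeys, for all $\nu>0$,

$$
\int_\Omega d\xi\ \mathbb E_\xi\,e^{-(\nu+\frac12)|\tilde\xi-\xi|^2}\le2\pi d\ e^{R\sqrt{2/\nu}}. \tag{7}
$$

The photon number of the probe does not appear.

Suppose that $\gamma=\ln(|\Omega|/2\pi d)$ is positive, and let $\overline{\rm MSD}$ be the uniform average over $\Omega$. Jensen's inequality turns Eq. (7) into $(\nu+\frac12)\overline{\rm MSD}\ge\gamma-R\sqrt{2/\nu}$. The choice $\nu=9R^2/(2\gamma^2)$ gives the explicit floor

$$
\overline{\rm MSD}\ge\frac{2\gamma^3}{27R^2+3\gamma^2}. \tag{8}
$$

This proves $A_c\le2\pi d$.

The floor is not caused by rare outliers. Let $P_\epsilon$ be the probability that $|\tilde\xi-\xi|\le\epsilon$ when $\xi$ is uniform on $\Omega$. Markov's inequality and Eq. (7) with $\nu=(R^2/2\epsilon^4)^{1/3}$ give

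$$
P_\epsilon\le\frac{2\pi d}{|\Omega|}\exp\!\Big[3\Big(\frac{R^2\epsilon^2}{2}\Big)^{1/3}+\frac{\epsilon^2}2\Big]. \tag{9}
$$

If $\Omega$ contains a parallelogram of area $2\pi d$, the sensor of Section III succeeds on an arbitrarily large fraction of that parallelogram. The optimal $P_\epsilon$ then tends to exactly $2\pi d/|\Omega|$ as $\epsilon\to0$. At high resolution it is therefore optimal to use a grid state and guess the cell.

### A. Derivation from the Reduction Criterion

By linearity it suffices to treat one pair $(\Psi,M)$. Write $\rho=|\Psi\rangle\langle\Psi|$. We center the disc at the origin and project the estimate onto it, which can only increase the left side of Eq. (7). Rounding the estimate to a fine mesh changes that side arbitrarily little. We may thus assume finitely many outcomes $y_k$, with $|y_k|\le R$ and POVM elements $M_k$.

Let $\tau$ be the thermal state with $\nu$ photons, and let $\tau_X=D(X)\tau D(X)^\dagger$. Extending the integral to the whole plane bounds the left side of Eq. (7) by $\sum_k{\rm Tr}[M_kD(y_k)\,\mathcal N D(y_k)^\dagger]$, where

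$$
\mathcal N=\int d\delta\ e^{-(\nu+\frac12)|\delta|^2}D(\delta)\rho D(\delta)^\dagger=\int dX\ \tau_X\,\rho\,\tau_X. \tag{10}
$$

The second equality is Plancherel's theorem, see Eq. (C2).

Next we use the Schmidt rank, through the reduction criterion [15]. For a Schmidt decomposition $\Phi=\sum_{i=1}^dc_i\,e_i\otimes f_i$, the Cauchy–Schwarz inequality gives

$$
|\Phi\rangle\langle\Phi|\le d\sum_ic_i^2\,|e_i\rangle\langle e_i|\otimes|f_i\rangle\langle f_i|\le d\ I\otimes{\rm Tr}_{\rm osc}|\Phi\rangle\langle\Phi|.
$$

We apply this to $\Phi=\tau_X^{1/2}\Psi$, which has Schmidt rank at most $d$, and multiply by $\tau_X^{1/2}$ on both sides:

$$
\tau_X\rho\,\tau_X\le d\ \tau_X\otimes\omega_X,\qquad\omega_X={\rm Tr}_{\rm osc}\big[\tau_X^{1/2}\rho\,\tau_X^{1/2}\big]. \tag{11}
$$

By Eq. (C1), $\int dX\,{\rm Tr}\,\omega_X=2\pi$.

Finally we remove the dependence on $y_k$. The state $\tau_y$ is a mixture of the coherent states $D(z)|0\rangle$ with density $(2\pi\nu)^{-1}e^{-|z-y|^2/2\nu}$. Let $\tau'$ be the thermal state with $\nu'=\nu+R\sqrt{\nu/2}$ photons. Since $|z|^2/\nu'\le|z-y|^2/\nu+|y|^2/(\nu'-\nu)$, comparing the two densities gives, for $|y|\le R$,

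$$
\tau_y\le\frac{\nu'}{\nu}\,e^{R^2/[2(\nu'-\nu)]}\,\tau'\le e^{R\sqrt{2/\nu}}\,\tau'. \tag{12}
$$

Equations (10)–(12) show that, for every $k$,

$$
D(y_k)\,\mathcal N D(y_k)^\dagger\le T\equiv d\,e^{R\sqrt{2/\nu}}\int dX\ \tau'_X\otimes\omega_X.
$$

The sum over $k$ is therefore at most $\sum_k{\rm Tr}[M_kT]={\rm Tr}\,T=2\pi d\,e^{R\sqrt{2/\nu}}$. This is Eq. (7).

## V. DISPLACEMENTS OF UNKNOWN PHASE

If only the strength of the force is bounded, then $\Omega$ is a disc. Discs do not tile the plane, so Eq. (4) leaves a gap, and one might hope that a state without lattice structure beats the hexagonal grid. We exclude this with a linear programming bound.

We state the bound for $N$ displaced modes, with $\Omega\subset\mathbb R^{2N}$ bounded and open. Suppose that a real, even Schwartz function $f$, with Fourier transform $\hat f$, satisfies

$$
\hat f\ge0,\qquad f\le0\ \text{ outside a compact set }C\subset\Omega-\Omega,\qquad\int f\,d\xi>(2\pi)^Nd\,f(0). \tag{13}
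$$

Here $\Omega-\Omega$ is the set of differences of points of $\Omega$. We prove in Appendix C 3 that *$\Omega$ then has an error floor*.

The first two conditions are those of the Cohn–Elkies bound on sphere packings [16]. Burchards [17] derived a quantum Cohn–Elkies bound for bosonic codes from the MacWilliams identity that we also use. His bound limits the dimension of a code obeying approximate error detection conditions, which a single state obeys trivially. For sensors the difficulty is that the central peak of $|\langle\Psi|D(\xi)|\Psi\rangle|^2$ can have arbitrarily small volume, so that very low sidelobes can outweigh it. We deal with this by first filtering the probe to a fixed energy.

A recent computer-assisted result [18] provides a real radial Schwartz function $f_2$ on $\mathbb R^2$ with

$$
\hat f_2\ge0,\qquad \int f_2=1,\qquad f_2(0)=\frac2{\sqrt3},\qquad f_2(x)\le0\ \text{ for }|x|\ge1.
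$$

For a disc of radius $r$, take $f(\xi)=f_2(\xi/L)$ with $L<2r$. The last condition in Eq. (13) reads $L^2>4\pi d/\sqrt3$, and it can be met whenever $r^2>\pi d/\sqrt3$. This matches the lower bound in Eq. (4), since $\varrho=\pi/(2\sqrt3)$. The critical radius $r_c$ is thus given by

$$
|\beta|_c^2=\frac{r_c^2}2=\frac{\pi d}{2\sqrt3}\approx0.9069\,d. \tag{14}
$$

Ellipses follow by composing $f$ with a linear map of determinant one. This completes (iii).

For comparison, the square grid of [1] covers all phases up to $|\beta|^2=\pi/4\approx0.785$. The preprint [18] is needed only for the exact constant in Eq. (14) and its consequence Eq. (15). The functions in [16] already fix that constant to four decimal places.

### A. Gaussian Prior

References [8,11] consider a Gaussian prior. Let $\Sigma$ be its variance per quadrature, and let $\mathcal E_d(\Sigma)$ be the infimum of the average MSD over $d$-sensors of any energy, without post-selection. Then

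$$
\lim_{\Sigma\to0}\ \Sigma\,\ln\mathcal E_d(\Sigma)=-\frac{\pi d}{2\sqrt3}. \tag{15}
$$

Indeed, on a disc of radius $r>r_c$ the prior density is at least $e^{-r^2/2\Sigma}/(2\pi\Sigma)$. The floor of that disc gives $\mathcal E_d\ge c\,e^{-r^2/2\Sigma}/\Sigma$, with $c>0$ independent of $\Sigma$.

For $r<r_c$, use the hexagonal sensor, project its estimate onto the disc of radius $r$, and let $\bar n\to\infty$. Only $|\xi|\ge r$ contributes, with error at most $2|\xi|$. Hence $\mathcal E_d\le4(r^2+2\Sigma)e^{-r^2/2\Sigma}$. Letting $r\to r_c$ in both bounds proves Eq. (15).

### B. Four and Twelve Modes

Take $d=1$, with arbitrary entanglement among the $N$ displaced modes. In dimensions $2N=8$ and $24$ there are radial Schwartz functions with $\hat f\ge0$, $f(0)=\int f=1$ and $f(x)\le0$ for $|x|\ge s$, where $s=\sqrt2$ and $s=2$ respectively [19]. Rescaling them as above gives a floor for every ball of radius larger than $s\sqrt{\pi/2}$.

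Conversely, the $E_8$ and Leech lattices have minimum distance $s$ and can be written as $S\mathbb Z^{2N}$ with $S$ symplectic [20]. Apply the Gaussian unitary of $S$ to the probe and the measurement of $N$ square grid sensors. This returns $\xi$ modulo $\sqrt{2\pi}\,S\mathbb Z^{2N}$ with arbitrarily small error, so no smaller ball has a floor. The exact thresholds are $\sum_j|\beta_j|^2=\pi/2$ for four modes and $\sum_j|\beta_j|^2=\pi$ for twelve.

## VI. CONCLUSION

We have shown that a single-mode displacement sensor has two regimes. Below a critical area it is as precise as any entangled sensor, to second order in $1/\bar n$. Above it, no amount of energy makes the error vanish. In this task entanglement is a resource for range: each ebit doubles the area of the square or disc that can be resolved. A violation of Eq. (7) therefore certifies a Schmidt number larger than $d$, without any assumption on the measurement.

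We have not determined the behavior at $|\Omega|=A_c$, the value of $A_c$ for general convex shapes, or whether the cubic onset in Eq. (8) is sharp. We have also assumed ideal preparation and measurement. Noise on the oscillator cannot invalidate the error floors, but it will limit the precision in Eq. (5).

## References

[1] K. Duivenvoorden, B. M. Terhal and D. Weigand, Phys. Rev. A **95**, 012305 (2017), arXiv:1603.02242.

[2] M. G. Genoni *et al.*, Phys. Rev. A **87**, 012107 (2013).

[3] S. L. Braunstein and H. J. Kimble, Phys. Rev. A **61**, 042302 (2000).

[4] D. Gottesman, A. Kitaev and J. Preskill, Phys. Rev. A **64**, 012310 (2001).

[5] C. H. Valahu *et al.*, "Quantum-enhanced multiparameter sensing in a single mode," Sci. Adv. (2025).

[6] M. Frigerio, M. G. A. Paris, C. E. Lopetegui and M. Walschaers, arXiv:2504.01910.

[7] S. K. Yung, C. M. Yung, L. O. Conlon and S. M. Assad, arXiv:2511.14950.

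[8] L. Labarca, S. Turcotte, A. Blais and B. Royer, arXiv:2506.20627.

[9] S. Prabhu *et al.*, arXiv:2604.13177.

[10] S. Abdullah, arXiv:2612.18141.

[11] F. Hanamura, W. Asavanant, K. Fukui, S. Konno and A. Furusawa, Phys. Rev. A **104**, 062601 (2021), arXiv:2102.05276.

[12] R. Price and E. M. Hofstetter, IEEE Trans. Inf. Theory **11**, 207 (1965).

[13] W. Kozek and G. E. Pfander, SIAM J. Math. Anal. **37**, 867 (2005); G. E. Pfander and D. F. Walnut, IEEE Trans. Inf. Theory **52**, 4808 (2006).

[14] R. D. Gill and B. Y. Levit, Bernoulli **1**, 59 (1995).

[15] M. Horodecki and P. Horodecki, Phys. Rev. A **59**, 4206 (1999); B. M. Terhal and P. Horodecki, Phys. Rev. A **61**, 040301 (2000).

[16] H. Cohn and N. Elkies, Ann. Math. **157**, 689 (2003).

[17] A. G. Burchards, arXiv:2502.09514.

[18] OpenAI, "A sharp Fourier certificate for planar circle packing," preprint (23 September 2026), github.com/openai/math.

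[19] M. Viazovska, Ann. Math. **185**, 991 (2017); H. Cohn, A. Kumar, S. D. Miller, D. Radchenko and M. Viazovska, Ann. Math. **185**, 1017 (2017).

[20] P. Buser and P. Sarnak, with an appendix by J. H. Conway and N. J. A. Sloane, Invent. Math. **117**, 27 (1994).

[21] J. Zak, Phys. Rev. Lett. **19**, 1385 (1967).

[22] B. Y. Levit, Theory Probab. Appl. **25**, 552 (1980); P. J. Bickel, Ann. Stat. **9**, 1301 (1981).

## Appendix A: Lower Bound on the Worst-Case Error

Take one pair $(\Psi,M)$ with $n=\langle a^\dagger a\rangle<\infty$ and estimates in $\overline\Omega$. The operators $Y_j=\int y_j\,M(dy)$ are bounded, and $\int(y_j-\xi_j)^2M(dy)\ge(Y_j-\xi_j)^2$. With $\Psi_\xi=D(\xi)\Psi$ this gives

$$
{\rm MSD}(\xi)\ge\sum_{j=1}^2\|(Y_j-\xi_j)\Psi_\xi\|^2.
$$

Let $(G_1,G_2)=(-\hat p,\hat q)$. Since $D(\xi+\zeta)$ equals $D(\xi)D(\zeta)$ up to a phase, the bias $e_j=\langle\Psi_\xi|Y_j-\xi_j|\Psi_\xi\rangle$ satisfies

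$$
\partial_je_j=-1+2\,{\rm Re}\,\big\langle(Y_j-\xi_j)\Psi_\xi\big|D(\xi)\,iG_j\Psi\big\rangle.
$$

Let $w$ be real, smooth and compactly supported in $\Omega$, with $\int w^2=1$. The identity $\sum_j\int\partial_j(w^2e_j)\,d\xi=0$ becomes

$$
1={\rm Re}\sum_j\int d\xi\ \big\langle w\,(Y_j-\xi_j)\Psi_\xi\big|D(\xi)(\partial_jw+iwG_j)\Psi\big\rangle.
$$

We have $\|(\partial_jw+iwG_j)\Psi\|^2=(\partial_jw)^2+w^2\langle G_j^2\rangle$ and $\langle G_1^2+G_2^2\rangle=2n+1$. The Cauchy–Schwarz inequality then yields

$$
\int w^2\,{\rm MSD}\,d\xi\ge\Big[2n+1+\int|\nabla w|^2\Big]^{-1}.
$$

The right side is convex and decreasing in $n$. The bound therefore holds with $\bar n$ in place of $n$ for a random choice of pairs. The infimum of $\int|\nabla w|^2$ is $\lambda(\Omega)$, which proves Eq. (2).

## Appendix B: Analysis of the Grid State Sensor

### 1. Modular Representation

We use a $d$-component version of the Zak transform [21]. Let $\ell=\sqrt{2\pi d}$ and $q_k=2\pi k/\ell$, so that $q_{k+d}=q_k+\ell$. For $\Psi=\sum_{j=0}^{d-1}\psi_j\otimes|j\rangle$ and $z=(x,y)$, define

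$$
(Z\Psi)(z)=\ell^{-1/2}\sum_{k\in\mathbb Z}e^{-iy(q_k+x/2)}\,\psi_{k\bmod d}(x+q_k).
$$

Shifting $x$ or $y$ by $\ell$ only multiplies $Z\Psi$ by a phase. For each $j$, the points $x+q_k$ with $0\le x<\ell$ and $k\equiv j \pmod d$ cover the real line once. By Parseval's theorem in $y$, $Z$ is thus a unitary map onto the square-integrable functions on a cell of $\ell\mathbb Z^2$.

Substituting $(D(\xi)\psi)(q)=e^{iv(q-u/2)}\psi(q-u)$ gives

$$
(ZD(\xi)\Psi)(z)=e^{iz\wedge\xi/2}\,(Z\Psi)(z-\xi),\qquad z\wedge\xi=xv-yu. \tag{B1}
$$

Any lattice of cell area $2\pi d$ is $\Lambda=S\ell\mathbb Z^2$ with $\det S=1$. Let $U$ be the Gaussian unitary with $UD(\xi)U^\dagger=D(S\xi)$, and replace $(Z\Psi)(z)$ by $(ZU^\dagger\Psi)(S^{-1}z)$. Since $S$ preserves $\wedge$, Eq. (B1) is unchanged, and $|Z\Psi|$ is now periodic under $\Lambda$. Differentiating Eq. (B1) shows that $\hat q$ acts as $x/2+i\partial_y$ and $\hat p$ as $y/2-i\partial_x$.

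### 2. Error and Photon Number

The margin condition implies that the disc $|z|<\kappa$ lies in the Voronoi cell of $\Lambda$. Let $\phi$ be a real, radial, normalized Lipschitz function that vanishes outside this disc. We choose the probe with $Z\Psi=\phi$ on that cell, and we measure $z$ modulo $\Lambda$.

By Eq. (B1) the outcome is $\xi+\delta$ modulo $\Lambda$, where $\delta$ has density $\phi^2$. We output the unique representative in the $\kappa$-neighborhood of $\Omega$, or $0$ if there is none. For $\xi\in\Omega$ this gives $\tilde\xi=\xi+\delta$. The estimator is therefore unbiased, its error is less than $\kappa$, and its MSD equals $m=\int|z|^2\phi^2$.

Because $\phi$ is real and vanishes at the boundary of the cell,

$$
2\langle a^\dagger a\rangle+1=\|\hat q\Psi\|^2+\|\hat p\Psi\|^2=\int|\nabla\phi|^2+\frac m4. \tag{B2}
$$

Let $F(z)=e^{-|z|^2/2\mu}$, with $\mu$ small enough that $\eta=e^{-\kappa^2/2\mu}<\frac14$. We take $\phi\propto(F-\eta)_+$, where $(\cdot)_+$ is the positive part. The ratio $\phi/F$ is nonincreasing in $|z|$, so the moments of $|\delta|$ are at most those of the Gaussian density proportional to $F^2$. In particular $m\le\mu$ and $\mathbb E|\delta|^3=O(\mu^{3/2})$. Moreover,

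$$
\int|\nabla(F-\eta)_+|^2\le\int|\nabla F|^2=\pi,\qquad\int(F-\eta)_+^2\ge\int(F^2-2\eta F)=\pi\mu(1-4\eta).
$$

Inserting these in Eq. (B2) gives

$$
2\langle a^\dagger a\rangle+1\le\frac1{\mu(1-4\eta)}+\frac\mu4. \tag{B3}
$$

Now set $\mu=1/(2\bar n)$. The assumptions of Eq. (5) give $\eta\le1/(16\bar n)\le1/16$. The right side of Eq. (B3) is then

$$
2\bar n+\frac{8\bar n\eta}{1-4\eta}+\frac1{8\bar n}\le2\bar n+\frac23+\frac18<2\bar n+1.
$$

This proves Eq. (5).

### 3. Second-Order Term

Suppose that we observe $Y=\xi+\delta$, where the distribution of $\delta$ is rotation invariant, does not depend on $\xi$, and obeys

$$
m=\mathbb E|\delta|^2\le\frac1{2\bar n+1-1/\bar n},\qquad\mathbb E|\delta|^3=O(\bar n^{-3/2}). \tag{B4}
$$

The sensor above achieves this with $1/\mu=2\bar n+1-1/\bar n$. By Eq. (B3) it then has at most $\bar n$ photons for large $\bar n$, because $\eta$ is exponentially small.

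We use the estimator of Levit and Bickel for a bounded normal mean [22]. Fix $\epsilon>0$. Let $w>0$ be the Dirichlet ground state of $(1+\epsilon)\Omega$, with eigenvalue $\lambda'=\lambda(\Omega)/(1+\epsilon)^2$. Let $b$ be a smooth, compactly supported vector field that equals $\nabla\ln w$ near $\overline\Omega$. We output $Y+m\,b(Y)$.

Using $\mathbb E\,\delta=0$ and $\mathbb E\,\delta_i\delta_j=\frac m2\delta_{ij}$, a Taylor expansion gives, uniformly in $\xi$,

$$
\mathbb E|\delta+m\,b(\xi+\delta)|^2=m+m^2\big(\nabla\cdot b+|b|^2\big)(\xi)+O(\bar n^{-5/2}).
$$

On $\Omega$ we have $\nabla\cdot b+|b|^2=\nabla^2w/w=-\lambda'$. Since $m-\lambda'm^2$ increases with $m$ for small $m$,

$$
\sup_{\xi\in\Omega}{\rm MSD}(\xi)\le\frac1{2\bar n+1}-\frac{\lambda'}{(2\bar n+1)^2}+O(\bar n^{-5/2}). \tag{B5}
$$

As $\epsilon$ is arbitrary, Eqs. (B5) and (2) give Eq. (3).

## Appendix C: Thermal Filtering of an Arbitrary Sensor

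### 1. Properties of the Filter

We work with $N$ modes and write $\wedge$ for the symplectic form. For an operator $K$ on these modes, let $K_X=D(X)KD(X)^\dagger$ and $\chi_K(\delta)={\rm Tr}[KD(\delta)^\dagger]$. We use three standard identities:

$$
\begin{gathered}
K=(2\pi)^{-N}\!\int d\delta\,\chi_K(\delta)D(\delta),\qquad{\rm Tr}[K^\dagger K']=(2\pi)^{-N}\!\int d\delta\,\chi_K^*\chi_{K'},\\
\int dX\,K_X=(2\pi)^N\,({\rm Tr}K)\,I.
\end{gathered}\tag{C1}
$$

Since $D(X)D(\delta)D(X)^\dagger=e^{-iX\wedge\delta}D(\delta)$, the function $X\mapsto\langle\Phi|K_X|\Psi\rangle$ is the unitary Fourier transform of $\delta\mapsto\chi_K(\delta)\langle\Phi|D(\delta)|\Psi\rangle$. This holds for all vectors $\Phi,\Psi$ of the modes and the ancilla. With $\rho=|\Psi\rangle\langle\Psi|$, Plancherel's theorem gives

$$
\int dX\,K_X\,\rho\,K_X^\dagger=\int d\delta\,|\chi_K(\delta)|^2\,D(\delta)\rho D(\delta)^\dagger. \tag{C2}
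$$

The thermal state with $\nu$ photons per mode is $\tau\propto\theta^{\hat n}$, where $\theta=\nu/(\nu+1)$ and $\hat n$ is the total photon number. It has

$$
|\chi_\tau(\delta)|^2=\exp\!\Big[-\frac{1+\theta}{2(1-\theta)}|\delta|^2\Big]=e^{-(\nu+\frac12)|\delta|^2},
$$

which gives Eq. (10). The operator $\tau^{1/2}$ is proportional to the thermal state with $\theta$ replaced by $\sqrt\theta$. Hence $g=(2\pi)^{-N}|\chi_{\tau^{1/2}}|^2$ is a Gaussian, normalized by Eq. (C1), whose variance per quadrature is

$$
\sigma^2=\frac{1-\sqrt\theta}{1+\sqrt\theta}=\big(\sqrt{\nu+1}-\sqrt\nu\big)^2\le\frac1{4\nu}.
$$

Given any probe $\Psi$, define a probability density and a family of filtered probes by

$$
p(X)=(2\pi)^{-N}\|\tau_X^{1/2}\Psi\|^2,\qquad\Psi_X=\frac{\tau_X^{1/2}\Psi}{\|\tau_X^{1/2}\Psi\|}.
$$

The filter does not increase the Schmidt rank. Let $\rho_X$ denote the reduced state of $\Psi_X$ on the modes. Equations (C2) and (C1) give, respectively,

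$$
\int dX\,p(X)\,|\Psi_X\rangle\langle\Psi_X|=\int d\delta\,g(\delta)\,D(\delta)\rho D(\delta)^\dagger, \tag{C3}
$$

$$
\int dX\,p(X)\,D(X)^\dagger\rho_XD(X)=\tau^{1/2}\,I\,\tau^{1/2}=\tau. \tag{C4}
$$

On average, the filter adds Gaussian noise of variance $\sigma^2$. After recentering it leaves exactly $\nu$ photons per mode, whatever the energy of $\Psi$.

### 2. Optimal Precision Below the Critical Area

Let $N=1$ and $|\Omega|<A_c$. By the definition of $A_c$, some dilate $\Omega'\supset\overline\Omega$ has no floor. There are therefore pairs $(\Psi,M)$, with estimates in $\overline{\Omega'}$, for which $J=\int_{\Omega'}{\rm MSD}\,d\xi$ is arbitrarily small.

We build a new $d$-sensor from such a pair, with $\nu=\bar n$. Draw $X$ from $p$ and use the probe $D(X)^\dagger\Psi_X$. After the unknown displacement, apply $D(X)$ and measure $M$.

By Eq. (C4) the mean photon number is $\bar n$. By Eq. (C3) the outcome $Y$ is distributed as that of the original sensor at the displacement $\xi+\delta$, with $\delta$ drawn from $g$. This $\delta$ obeys Eq. (B4), since $m=2\sigma^2$ and $1/(2\sigma^2)=2\bar n+1-\sigma^2/2$.

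We output $Y+m\,b(Y)$ as in Appendix B 3. Its squared error is a bounded Lipschitz function of $Y\in\overline{\Omega'}$. Uniformly in $\xi\in\Omega$, the event $\xi+\delta\notin\Omega'$ has probability exponentially small in $\bar n$. On the complementary event,

$$
\mathbb E\big[\,|Y-\xi-\delta|^2\,;\ \xi+\delta\in\Omega'\,\big]\le g(0)\,J.
$$

For each $\bar n$ we can choose $J$ so small that replacing $Y$ by $\xi+\delta$ changes the MSD by $O(\bar n^{-5/2})$. Then Eq. (B5) holds, which proves statement (i).

### 3. Linear Programming Bound

Let $f$ satisfy Eq. (13). We use the convention $\hat f(\zeta)=(2\pi)^{-N}\int d\xi\,f(\xi)e^{i\xi\wedge\zeta}$. The condition $\hat f\ge0$ does not depend on this choice. It suffices to treat one pair $(\Psi,M)$. Define

$$
\mathcal A(\xi)=\int dX\,p(X)\,\big|{\rm Tr}[\rho_XD(\xi)]\big|^2,\qquad\mathcal B(\xi)=\int dX\,p(X)\,{\rm Tr}\big[\rho_XD(\xi)\rho_XD(\xi)^\dagger\big].
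$$

*Fourier constraint.* By the second identity in Eq. (C1), $\mathcal A$ is integrable and $\mathcal B=\hat{\mathcal A}$. This is the MacWilliams identity of [17]. The operator $Q=\rho_X^{1/2}D(\xi)\rho_X^{1/2}$ has rank at most $d$, so $|{\rm Tr}\,Q|^2\le d\,{\rm Tr}\,Q^\dagger Q$. Thus $\mathcal A\le d\,\mathcal B$, and

$$
\int f\mathcal A=\int\hat f\,\mathcal B\ge\frac1d\int\hat f\mathcal A.
$$

With $h=\hat f/d-f$, this reads $\int h\mathcal A\le0$.

By Eq. (13), $h(0)>0$ and $h\ge0$ outside $C$. Choose $t>0$ such that $h\ge h(0)/2$ for $|\xi|\le t$. Then

$$
\frac{h(0)}2\int_{|\xi|\le t}\mathcal A\ \le\ \|h\|_\infty\int_{\xi\in C,\ |\xi|>t}\mathcal A. \tag{C5}
$$

*Central peak.* Conjugating $\rho_X$ by $D(X)^\dagger$ does not change $|{\rm Tr}[\rho_XD(\xi)]|$. Jensen's inequality and Eq. (C4) therefore give

$$
\mathcal A(\xi)\ge\big|{\rm Tr}[\tau D(\xi)]\big|^2=e^{-(\nu+\frac12)|\xi|^2}. \tag{C6}
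$$

*Sidelobes.* Since $C$ is a compact subset of $\Omega-\Omega$, there is an $r\in(0,t/4]$ with the following property. Every $\xi\in C$ can be written as $z'-z$, where the balls of radius $r$ around $z$ and $z'$ lie in $\Omega$.

Take such a $\xi$ with $|\xi|>t$, and let $E$ be the POVM element of the event $|\tilde\xi-z|<t/2$. Let $\epsilon_X$ be the expectation of $I-E$ in $D(z)\Psi_X$, and let $\epsilon'_X$ be that of $E$ in $D(z')\Psi_X$. Inserting $I=(I-E)+E$ and using the Cauchy–Schwarz inequality gives

$$
\big|{\rm Tr}[\rho_XD(\xi)]\big|^2=\big|\langle D(z)\Psi_X|D(z')\Psi_X\rangle\big|^2\le\Big(\sqrt{\epsilon_X}+\sqrt{\epsilon'_X}\Big)^2\le2(\epsilon_X+\epsilon'_X).
$$

By Eq. (C3), the averages of $\epsilon_X$ and $\epsilon_X'$ are outcome probabilities of the original sensor at the displacements $z+\delta$ and $z'+\delta$, with $\delta$ drawn from $g$. If $|\delta|<r$, these displacements lie in $\Omega$, and the outcomes in question are wrong by at least $t/4$. Markov's inequality and $g\le g(0)$ then give

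$$
\mathcal A(\xi)\le4\Big[\mathbb P(|\delta|\ge r)+\frac{16\,g(0)}{t^2}\int_\Omega{\rm MSD}\Big]. \tag{C7}
$$

*The floor.* Combining Eqs. (C5)–(C7), we obtain

$$
\frac{h(0)}{8\|h\|_\infty|C|}\int_{|\xi|\le t}e^{-(\nu+\frac12)|\xi|^2}d\xi\ -\ \mathbb P(|\delta|\ge r)\ \le\ \frac{16\,g(0)}{t^2}\int_\Omega{\rm MSD}.
$$

The first term decays as $\nu^{-N}$. The second decays exponentially in $\nu$, because $\sigma^2\le1/(4\nu)$. We fix $\nu$ so large that the left side is positive. None of $h$, $C$, $t$, $r$, $\nu$ and $g$ depends on the sensor, so $\Omega$ has an error floor.
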